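# Raising and lowering operators for the quantum number $l$ without rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

Vector operators that shift $l$ by one are known for spherical harmonics and for other rotationally invariant systems. It is shown that rotational invariance is not needed. Each polynomial map between complex spheres with homogeneous components of degree at least two yields a smooth Hamiltonian on $S^2$, with a non-abelian gauge field, whose levels are exactly $l(l+1)$. Its raising and lowering operators, their matrix elements and the lowest states are found in closed form. Isospectral families of arbitrarily large dimension are obtained whose members have no geometric symmetry. By contrast, the selection rule $\Delta l=0,\pm1$ for the direction operator forces a direct sum of Dirac monopole Hamiltonians.

Key Words: raising and lowering operators, angular momentum, gauge fields, isospectral Hamiltonians

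PACS numbers: 03.65.Fd, 03.65.Ge

## I. INTRODUCTION

A ladder of degenerate levels is usually taken as evidence of a symmetry. The rigid rotor is the standard example, with levels $l(l+1)$ whose $2l+1$ states are held together by rotations. Can these levels, and operators stepping between them, survive in fields that leave no rotation intact?

For the rotor itself, Liu, Xun and Shan completed a construction of Ka (Ka 2001; Liu, Xun and Shan 2009). With $\hbar=1$, direction operator $\mathbf N$ and $\Lambda=\sqrt{L^2+1/4}$, their operators are

$$\mathbf R=i\mathbf N\times\mathbf L+\mathbf N(\Lambda+\tfrac12),\qquad \mathbf Q=i\mathbf N\times\mathbf L-\mathbf N(\Lambda-\tfrac12).\tag{1}$$

They satisfy, with $H=L^2$,

$$[H,\mathbf R]=\mathbf R(2\Lambda+1),\qquad [H,\mathbf Q]=-\mathbf Q(2\Lambda-1),\tag{2}$$

and generate all spherical harmonics from $|0,0\rangle$.

Ladders were later obtained for spin-weighted and monopole harmonics (Shah and Whiting 2016; Zhou et al. 2017), and for scalars on higher spheres (Cardoso, Houri and Kimura 2017). Recent work covers tensor and spinor fields (Letsios, Sempé and Silva 2024; Cruz, Sempé and Silva 2026) and the oscillator in a monopole field (Marquette and Vinet 2026). All these exact ladders belong to rotationally invariant problems. Whether exact degeneracy forces that invariance has been studied for scalar potentials (Guillemin 1978; Widom 1979) and for metrics (Zelditch 1996). To our knowledge, no smooth self-adjoint counterexample on the sphere has been given, with or without gauge fields.

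Here a *Hamiltonian* is an operator

$$H=\nabla^\dagger\nabla+V\tag{3}$$

on a Hermitian vector bundle over the unit sphere, with a smooth unitary connection $\nabla$ and a smooth Hermitian potential $V$. Equivalently, it is a self-adjoint second-order operator with the same leading part as $L^2$. A *symmetry* is an isometry of the sphere that lifts to a unitary bundle map commuting with $H$. We call $H$ *irreducible* if the only bundle endomorphisms commuting with it are constant scalars.

Let $p_1,\dots,p_r$ be homogeneous polynomials in two complex variables, of degrees $d_i\ge2$, such that

$$\sum_i|p_i(z,w)|^2=1\quad\text{whenever}\quad|z|^2+|w|^2=1.\tag{4}$$

We construct a Hamiltonian $H_p$ with $2r$ components and prove the following.

**(A)** The levels of $H_p$ are exactly $l(l+1)$, $l=0,1,\dots$, with degeneracy $2r(2l+1)$ for $l\ge d_{\max}$. There are explicit operators $\mathbf R,\mathbf Q$ obeying (2) with $H=H_p$ and $\Lambda=\sqrt{H_p+1/4}$. All eigenstates are generated by $\mathbf R$ from the finite-dimensional space annihilated by $\mathbf Q$.

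**(B)** For fixed degrees, $H_p$ and $H_{p'}$ are gauge equivalent if and only if $p'=Cp$, with $C$ a constant unitary matrix mixing only equal degrees. For every $d\ge3$ this gives a $(2d-2)$-parameter family of inequivalent, isospectral, irreducible Hamiltonians with no symmetry except the identity.

**(C)** After adding finitely many rotationally invariant direct summands, each such family has exactly the spectrum, with all multiplicities, of a number of copies of $L^2$. Its members remain inequivalent and without symmetry.

**(D)** For $H_p$ the operator $\mathbf N$ obeys $|\Delta l|\le2d_{\max}+1$. Any Hamiltonian (3) for which $\mathbf N$ connects only equal or adjacent levels is a direct sum of monopole Hamiltonians with constant potentials.

The construction is a matrix Darboux transformation. Related factorizations occur for magnetic operators on surfaces (Ferapontov and Veselov 2001) and for singular matrix potentials in flat space (Chalykh, Goncharenko and Veselov 1999). Its classical counterpart, which reverses the helicity of one line bundle, is the Bäcklund transformation of transparent connections (Paternain 2011). Condition (4) is what makes our transformation exact and self-adjoint at the quantum level.

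Section II gives the commutation relations and a two-component building block. Sections III and IV construct $H_p$ and its ladder. Section V proves (B) and (C), Section VI proves (D), and Section VII contains remarks.

## II. FUNDAMENTAL COMMUTATION RELATIONS

We work on the sphere $|z|^2+|w|^2=1$, which projects to $S^2$ by $N_x+iN_y=2\bar zw$ and $N_z=|z|^2-|w|^2$. Let $\Gamma_k$ be the smooth functions with $u(e^{i\theta}z,e^{i\theta}w)=e^{ik\theta}u(z,w)$. They are the wave functions in the field of a monopole of charge $|k|/2$. The operators

$$a=z\partial_{\bar w}-w\partial_{\bar z},\qquad a^\dagger=\bar w\partial_z-\bar z\partial_w\tag{5}$$

are mutually adjoint and obey the Leibniz rule. They commute with the action of $SU(2)$, whose generators we denote by $\mathbf J$. The operator $a$ maps $\Gamma_k$ to $\Gamma_{k+2}$ and annihilates holomorphic polynomials. Moreover,

$$[a,a^\dagger]=k\ \text{ on }\Gamma_k,\qquad\overline{au}=-a^\dagger\bar u,\qquad aa^\dagger=L^2\ \text{ on }\Gamma_0.\tag{6}$$

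The monopole harmonics $Y^k_{jm}$, with $j=|k|/2,|k|/2+1,\dots$, form an orthonormal basis of $\Gamma_k$ (Wu and Yang 1976). They are normalized Wigner functions, and with standard phases (Edmonds 1957),

$$a^\dagger Y^k_{jm}=\sqrt{(j+\tfrac k2)(j-\tfrac k2+1)}\;Y^{k-2}_{jm},\tag{7}$$

$$\langle Y^k_{j+1,m}|N_z|Y^k_{jm}\rangle=\sqrt{1-\frac{k^2}{4(j+1)^2}}\;\sqrt{\frac{(j+1)^2-m^2}{(2j+1)(2j+3)}}.\tag{8}$$

For an integer $d\ge2$, put $\sigma=d/2$ and define

$$b=\begin{pmatrix}a&0\\ d&a\end{pmatrix},\qquad h_d=bb^\dagger\quad\text{on }\ \Gamma_{2-d}\oplus\Gamma_{-d}.\tag{9}$$

On this space, (6) gives

$$K\equiv[b,b^\dagger]=(d-1)\begin{pmatrix}-(d+2)&0\\0&d\end{pmatrix}.\tag{10}$$

For $j\ge\sigma$, Eq. (7) shows that $h_d$ acts on the pair $(Y^{2-d}_{jm},Y^{-d}_{jm})$ by the matrix

$$\begin{pmatrix}\alpha^2&d\alpha\\ d\alpha&d^2+\beta^2\end{pmatrix},\qquad\alpha^2=(j+1-\sigma)(j+\sigma),\quad\beta^2=(j-\sigma)(j+\sigma+1).$$

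Its eigenvalues are $l(l+1)$ with $l=j\pm\sigma$. The normalized eigenvectors are

$$\frac1{\sqrt{2j+1}}\begin{pmatrix}\sqrt{j+1-\sigma}\\ \sqrt{j+\sigma}\end{pmatrix}\ \ (l=j+\sigma),\qquad\frac1{\sqrt{2j+1}}\begin{pmatrix}\sqrt{j+\sigma}\\-\sqrt{j+1-\sigma}\end{pmatrix}\ \ (l=j-\sigma).\tag{11}$$

We call these two sequences of multiplets the $+$ and $-$ *chains*. The only other states form the *isolated multiplet* $(Y^{2-d}_{\sigma-1,m},0)$, which has energy zero. Hence the degeneracy of level $l$ of $h_d$ is

$$2d\ \ (l=0),\qquad2l+d+1\ \ (1\le l<d),\qquad2(2l+1)\ \ (l\ge d).\tag{12}$$

## III. CONSTRUCTION OF THE HAMILTONIANS

Given polynomials satisfying (4), let

$$\mathcal F=\bigoplus_{i=1}^r(\Gamma_{2-d_i}\oplus\Gamma_{-d_i}),\qquad h=\bigoplus_ih_{d_i}=bb^\dagger,$$

where $b$ and $K$ now denote direct sums. Introduce columns $p$ and $e$ with $2r$ entries, whose $i$-th blocks are

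$$p:\ (p_i,\;0),\qquad e:\ (a^\dagger p_i,\;-d_ip_i).$$

Equation (4) says that $p^T\bar p=1$, so $\Pi=1-\bar pp^T$ is the pointwise orthogonal projector onto $\ker p^T$. Since $ap_i=0$, Eqs. (6) and (9) give, for any $u$ and any scalar $f$,

$$p^Tbu=a(p^Tu),\qquad b^\dagger(\bar pf)=\bar p\,a^\dagger f,\qquad b(\bar pf)=\bar p\,af-\bar ef.\tag{13}$$

Differentiating $p^T\bar p=1$ and $p^T\chi=0$ gives

$$p^T\bar e=0,\qquad p^Tb^\dagger\chi=-e^T\chi\quad\text{if }p^T\chi=0.\tag{14}$$

The wave functions of the new system are pairs $\psi=(\chi,g)$, where $\chi\in\mathcal F$ satisfies $p^T\chi=0$ and $g\in\Gamma_{-2}$. They are the sections of a bundle of rank $2r$. We define

$$D(\chi,g)=b^\dagger\chi+\bar p\,ag,\qquad H_p=D^\dagger D.\tag{15}$$

We first check that $H_p$ has the form (3). By (14),

$$\|D\psi\|^2=\|\Pi b^\dagger\chi\|^2+\|ag-e^T\chi\|^2,$$

and by (10) and (14),

$$\|\Pi b^\dagger\chi\|^2=\|b\chi\|^2+\langle\chi,K\chi\rangle-\|e^T\chi\|^2.$$

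Therefore

$$H_p=A^\dagger A+W,\qquad W(\chi,g)=(\Pi K\chi-\bar e\,e^T\chi,\;0),\tag{16}$$

where

$$A(\chi,g)=(b\chi,\;ag-e^T\chi),\qquad A^\dagger(\chi,g)=(\Pi b^\dagger\chi-\bar eg,\;a^\dagger g).\tag{17}$$

The operators $A$ and $A^\dagger$ are mutually adjoint and obey the Leibniz rule along $a$ and $a^\dagger$. They are thus the covariant derivatives of a unitary connection, for which $\nabla^\dagger\nabla=\frac12(AA^\dagger+A^\dagger A)$. So (3) holds with $V=W-\frac12[A,A^\dagger]$. All coefficients are polynomials in $z,w,\bar z,\bar w$, so the fields have no singularities.

Next we find the spectrum. Both $\Gamma_2$ and $\Gamma_{-2}$ contain each $j\ge1$ once. Hence $TY^2_{jm}=Y^{-2}_{jm}$ defines a unitary operator, a spherical analogue of the Beurling transform. By (7) it satisfies $aT=a^\dagger$. For $\phi\in\mathcal F$ we have $p^T\phi\in\Gamma_2$, and we put

$$U\phi=(\Pi\phi,\;Tp^T\phi).\tag{18}$$

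The map $U$ is unitary, and both $U$ and $U^\dagger$ preserve smoothness. Using (13),

$$DU\phi=b^\dagger\Pi\phi+\bar p\,a^\dagger(p^T\phi)=b^\dagger(\Pi\phi+\bar pp^T\phi)=b^\dagger\phi.$$

Consequently,

$$D=b^\dagger U^\dagger,\qquad H_p=UhU^\dagger.\tag{19}$$

The levels of $H_p$ are therefore $l(l+1)$, and their degeneracies are the sums of (12) over the blocks. They depend on $p$ only through the degrees.

## IV. THE LADDER AND THE STATES WITH LOWEST QUANTUM NUMBERS

Label the chains of $h$ by $\tau=(i,\pm)$, and let $E_\tau$ be their projectors. Let $|\tau,j,m\rangle$ be the image under $U$ of the state (11), so that $l=j\pm\sigma$ with $\sigma=d_i/2$. The numbers $j,m$ refer to $U\mathbf JU^\dagger$. This operator commutes with $H_p$ but in general does not generate rotations of the sphere.

Define

$$\tilde{\mathbf N}=U\Big(\sum_\tau E_\tau\mathbf NE_\tau\Big)U^\dagger.\tag{20}$$

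It preserves each chain and changes $j$, hence $l$, by at most one. Denote its raising and lowering parts by $\tilde{\mathbf N}^{\pm}$, and set

$$\mathbf R=2\tilde{\mathbf N}^+\Lambda,\qquad\mathbf Q=-2\tilde{\mathbf N}^-\Lambda,\qquad\Lambda=\sqrt{H_p+1/4}.\tag{21}$$

For the free rotor, with $\tilde{\mathbf N}=\mathbf N$, this prescription gives (1). The gaps above and below level $l$ are $2\Lambda+1$ and $2\Lambda-1$, so (2) holds.

The parts $\tilde{\mathbf N}^\pm$ can be isolated by a double commutator, as in the method of Odake and Sasaki (Odake and Sasaki 2006):

$$\begin{aligned}\mathbf R&=\Big([H_p,[H_p,\tilde{\mathbf N}]]+[H_p,\tilde{\mathbf N}](2\Lambda-1)\Big)(4\Lambda+2)^{-1},\\ \mathbf Q&=-\Big([H_p,[H_p,\tilde{\mathbf N}]]-[H_p,\tilde{\mathbf N}](2\Lambda+1)\Big)(4\Lambda-2)^{-1}.\end{aligned}\tag{22}$$

The second formula applies for $l\ge1$, and $\mathbf Q=0$ on $l=0$.

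These operators are of the same kind as (1), in that the nonlocal map $U$ can be eliminated. Equation (19) gives

$$H_p\tilde{\mathbf N}H_p=D^\dagger b^\dagger\Big(\sum_\tau E_\tau\mathbf NE_\tau\Big)bD.\tag{23}$$

Within block $i$, on the levels $l\ge1$,

$$E_{(i,+)}=\frac{J^2-(l-\sigma)(l-\sigma+1)}{d_i(2l+1)},\qquad E_{(i,-)}=1-E_{(i,+)},$$

where $l$ stands for a function of $h$. Also $f(h)bD=bDf(H_p)$ for any function $f$. Apart from matrix elements to or from the single level $l=0$, the operators $\mathbf R$ and $\mathbf Q$ are therefore finite sums of products of differential operators and functions of $H_p$.

Inserting (11) into (8), we find that the first square root in (8) is replaced by

$$\begin{aligned}\nu_j&=\frac1{j+1}\sqrt{(j+1-\sigma)(j+\sigma)\frac{2j+3}{2j+1}}&&\text{on a $+$ chain},\\ \nu_j&=\frac1{j+1}\sqrt{(j+2-\sigma)(j+1+\sigma)\frac{2j+1}{2j+3}}&&\text{on a $-$ chain}.\end{aligned}\tag{24}$$

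Both are positive for $j\ge\sigma$. Put $\rho_j=\nu_j/\sqrt{(2j+1)(2j+3)}$ and $\rho_{\sigma-1}=0$. The Wigner–Eckart theorem then gives, with $R_\pm=R_x\pm iR_y$ and likewise for $Q_\pm$,

$$\begin{aligned}R_z|\tau,j,m\rangle&=(2l+1)\rho_j\sqrt{(j+1)^2-m^2}\;|\tau,j+1,m\rangle,\\ R_\pm|\tau,j,m\rangle&=\mp(2l+1)\rho_j\sqrt{(j\pm m+1)(j\pm m+2)}\;|\tau,j+1,m\pm1\rangle,\\ Q_z|\tau,j,m\rangle&=-(2l+1)\rho_{j-1}\sqrt{j^2-m^2}\;|\tau,j-1,m\rangle,\\ Q_\pm|\tau,j,m\rangle&=\mp(2l+1)\rho_{j-1}\sqrt{(j\mp m)(j\mp m-1)}\;|\tau,j-1,m\pm1\rangle.\end{aligned}\tag{25}$$

For $j=l$ and $\nu_j=1$ these are the matrix elements of Liu, Xun and Shan. Both $\mathbf R$ and $\mathbf Q$ vanish on the isolated multiplets.

By (25), the states annihilated by all three components of $\mathbf Q$ are spanned by the $|\tau,\sigma,m\rangle$ and the isolated multiplets. This space has dimension $\sum_i(3d_i+1)$.

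To reach any $|\tau,j,m\rangle$, choose an allowed $m'$ with $q=|m-m'|\le j-\sigma$. Then

$$(R_z)^{j-\sigma-q}(R_\pm)^q|\tau,\sigma,m'\rangle\propto|\tau,j,m\rangle,\tag{26}$$

where the sign is that of $m-m'$. The coefficient is nonzero by (24) and (25). This completes the proof of (A).

## V. ABSENCE OF ROTATIONAL SYMMETRY

The spectrum does not depend on the choice of $p$, but we now show that the fields do.

Firstly, *on a dense open set the kernel of $W$ is exactly the line $\chi=0$.* By (6), the averages over the sphere satisfy $\langle|a^\dagger p_i|^2\rangle=d_i\langle|p_i|^2\rangle$. Hence

$$\langle e^TK^{-1}\bar e\rangle=\sum_i\frac{d_i(d_i+1)}{(d_i-1)(d_i+2)}\langle|p_i|^2\rangle>1.$$

Choose a point where $e^TK^{-1}\bar e>1$, and suppose that $W(\chi,0)=0$ there. Then $K\chi=x\bar p+y\bar e$ for some number $x$, with $y=e^T\chi$. Together with $p^T\chi=0$ this gives

$$\begin{pmatrix}p^TK^{-1}\bar p&p^TK^{-1}\bar e\\ e^TK^{-1}\bar p&e^TK^{-1}\bar e-1\end{pmatrix}\begin{pmatrix}x\\y\end{pmatrix}=0.$$

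The matrix is Hermitian. Its first diagonal entry is negative by (10), and its second is positive. Its determinant is therefore negative, and $\chi=0$. So $W$ is invertible on $\ker p^T$ at this point, and by analyticity on a dense open set.

Secondly, let $p'$ have the same degrees as $p$, and let $S$ be a bundle map with $SH_p=H_{p'}S$. For a function $f$ on $S^2$,

$$[H_p,f]=(a^\dagger af)+(af)A^\dagger+(a^\dagger f)A.$$

The values of $af$ and $a^\dagger f$ can be chosen independently at a point. Hence $S$ intertwines $A$, $A^\dagger$ and $W$ with their primed counterparts. It preserves the kernel and the range of $W$ on a dense set, so by continuity $S(\chi,g)=(S_1\chi,cg)$ everywhere.

Substitution in (17) shows that $c$ is constant and that

$$S_1b=bS_1,\qquad S_1\Pi b^\dagger=\Pi'b^\dagger S_1,\qquad S_1\bar e=c\bar e',\qquad e'^TS_1=ce^T.\tag{27}$$

Define a bundle map on $\mathcal F$ by $\hat S(\chi+\bar pf)=S_1\chi+c\bar p'f$. Equations (13) and (14) give

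$$b(\chi+\bar pf)=(b\chi-\bar ef)+\bar p\,af,\qquad b^\dagger(\chi+\bar pf)=\Pi b^\dagger\chi+\bar p\,(a^\dagger f-e^T\chi).$$

By (27), $\hat S$ thus commutes with $b$ and $b^\dagger$, and therefore with $K$.

The eigenvalues (10) distinguish both the degree $d_i$ and the position within a block. So $\hat S$ mixes only equal positions in blocks of equal degree. Commutation with $b$ and $b^\dagger$ now shows that its entries are constant, and that the same matrix $M$ acts in both positions. By construction,

$$M\bar p=c\,\bar p'.\tag{28}$$

If $S$ is unitary, so is $M$, and $|c|=1$. Then $p'=Cp$ with $C=\overline{M/c}$. Conversely, if $p'=Cp$, applying $\bar C$ to both positions of $\chi$ is a gauge equivalence. This proves the criterion in (B). Taking $p'=p$ in (28) shows that $H_p$ is irreducible whenever the $p_i$ are linearly independent.

Thirdly, we determine the symmetries. A rotation $\gamma\in SU(2)$ carries $H_p$ into $H_{p\circ\gamma}$. It is therefore a symmetry if and only if $p\circ\gamma=Cp$ with $C$ as above. An isometry reversing the orientation is never a symmetry. It would reverse the Chern number of the bundle, whose magnitude is $4+\sum_i(2d_i-2)\ne0$.

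For example, Faran's map $p=(z^3,\sqrt3\,zw,w^3)$ satisfies (4) (Faran 1982). It gives a six-component Hamiltonian with degeneracies $16,17,26$ for $l=0,1,2$, and $6(2l+1)$ thereafter. It is not rotationally invariant, because its quadratic component has $|p_2|^2=\frac34\sin^2\theta$.

To remove every symmetry, we complete a given polynomial to a sphere map by the usual positivity argument (D'Angelo 1993). Let $P$ be a homogeneous polynomial of degree $d\ge3$ with sufficiently small coefficients. Then

$$(|z|^2+|w|^2)^{d+1}-(|z|^2+|w|^2)|P|^2$$

is a positive definite Hermitian form in the $d+2$ monomials of degree $d+1$. It equals $|p_2|^2+\dots+|p_{d+3}|^2$ for linearly independent polynomials of degree $d+1$, which are unique up to a unitary matrix. With $p_1=P$, condition (4) holds.

The resulting Hamiltonians have $2d+6$ components and a common spectrum. They are irreducible for $P\ne0$. Two of them are gauge equivalent exactly when their polynomials $P$ differ by a phase. After also identifying rotated copies, there remain

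$$2(d+1)-1-3=2d-2$$

real parameters. A symmetry must permute the $d$ zeros of $P$ on $S^2$. For $d\ge3$ and generic zeros, only the identity rotation does so. This proves (B).

At $P=0$ the Hamiltonian is rotationally invariant. An arbitrarily small perturbation can thus destroy all symmetry without splitting or moving any level.

Finally we prove (C). For a Hamiltonian with $s$ components and levels among the numbers $l(l+1)$, let $\varepsilon(l)$ be the degeneracy minus $s(2l+1)$. For $H_p$, only finitely many $\varepsilon(l)$ are nonzero. For each integer $n\ge1$ we use two rotationally invariant Hamiltonians, both with $\varepsilon(l)=0$ for $l\ge n$.

- The operator $J^2$ on $\Gamma_{2n}$ has $\varepsilon(l)=-(2l+1)$ for $l<n$.
- The Dirac operator $\mathcal D=\begin{pmatrix}0&a\\a^\dagger&0\end{pmatrix}$ on $\Gamma_1\oplus\Gamma_{-1}$ has eigenvalues $t=\pm1,\pm2,\dots$, with degeneracy $2|t|$. Hence $(\mathcal D+n)(\mathcal D+n+1)$ has levels $l(l+1)$ with degeneracy $2|l-n|+2(l+n+1)$. This gives $\varepsilon(l)=4(n-l)$ for $l<n$.

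Let $l=n-1$ be the highest level with $\varepsilon(l)\ne0$. Since $4$ and $2n-1$ are coprime, suitable numbers of copies of these two operators cancel $\varepsilon(n-1)$ without affecting higher levels. Repeating the step downward cancels every $\varepsilon(l)$. The summands used depend only on the degrees.

Each added summand has at most two components. If a bundle map $S$ intertwines an irreducible $H_p$ with such a summand, then $S^\dagger S$ is a constant scalar. It must vanish, because $H_p$ has more than two components. Every equivalence or symmetry of the direct sums therefore restricts to one of the $H_p$, which proves (C).

## VI. SELECTION RULES FOR THE DIRECTION OPERATOR

Let $\phi,\phi'$ be eigenstates of $h$ in blocks $i,i'$, with angular momenta $j,j'$. By (18),

$$\langle U\phi'|\mathbf N|U\phi\rangle=\langle\phi'|\Pi\mathbf N|\phi\rangle+\langle Tp^T\phi'|\mathbf N|Tp^T\phi\rangle.$$

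The polynomial $p_i$ has angular momentum $d_i/2$, and $T$ commutes with $\mathbf J$. Both terms therefore vanish unless $|j-j'|\le1+(d_i+d_{i'})/2$. Since $|l-j|\le d_i/2$, we obtain $|\Delta l|\le2d_{\max}+1$.

The operators (1) have the additional property $\mathbf R-\mathbf Q=2\mathbf N\Lambda$, so that $\mathbf N$ itself shifts $l$ by one. We now show that such a narrow rule is rigid.

Let $H$ be any Hamiltonian (3), with distinct levels $\lambda_0<\lambda_1<\cdots$ and gaps $\omega_l=\lambda_{l+1}-\lambda_l$. Suppose that $N_i=N_i^++N_i^0+N_i^-$, where the parts change $l$ by $1,0,-1$ and $i=x,y,z$. With $X_i=\operatorname{grad}N_i$,

$$[H,N_i]=-2\nabla_{X_i}+2N_i,\qquad[[H,N_i],N_k]=-2(\delta_{ik}-N_iN_k).\tag{29}$$

The trace of the second relation, averaged in a unit state $u$ of level $l$, is the Thomas–Reiche–Kuhn sum rule

$$\omega_l\sum_i\|N_i^+u\|^2-\omega_{l-1}\sum_i\|N_i^-u\|^2=2.$$

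Thus $\mathbf N^+$ annihilates no eigenstate. The $N_i^+$ commute because the $N_i$ do. The part of the second relation in (29) that raises $l$ by two now reads

$$(\omega_{l+1}-\omega_l-2)N_i^+N_k^+u=0.$$

Hence $\lambda_l=\lambda_0+l(l+\kappa)$ for a constant $\kappa$. It follows that $\omega_l^2-2(\lambda_l+\lambda_{l+1})$ is a constant $\varrho$, and so

$$G_i=[H,[H,N_i]]-2(HN_i+N_iH)-\varrho N_i\tag{30}$$

commutes with $H$. This holds on eigenstates, and by completeness as an identity of differential operators.

Since $\mathbf N^2=1$, we have $\sum_iN_i^\pm N_i^\pm=0$. The commutator $[H,N_i]$ has no level-preserving part, so

$$\sum_i[H,N_i]^2=-4\nabla^\dagger\nabla-4$$

preserves every level. Therefore $[V,\nabla^\dagger\nabla]=0$, and the first-order part of this relation gives $\nabla V=0$.

Let $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ be the field strength. On the unit sphere $\nabla_vX_i=-N_iv$, and commuting derivatives gives

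$$[\nabla^\mu\nabla_\mu,\nabla_{X_i}]=-2N_i\nabla^\mu\nabla_\mu+2F_{\mu\nu}X_i^\nu\nabla^\mu+\text{terms of order zero}.$$

Inserting this in (30), we obtain

$$G_i=4F_{\mu\nu}X_i^\nu\nabla^\mu+\text{terms of order zero}.$$

The second-order part of $[H,G_i]=0$ then yields $(\nabla_vF)(v,X_i)=0$ for every tangent vector $v$. In two dimensions this means $\nabla F=0$.

Moreover $[F_{\mu\nu},V]=0$, because $V$ is parallel. On each common eigenbundle of $F$ and $V$, the field strength and the potential are constant scalars. The sphere is simply connected, so the holonomy on that eigenbundle is scalar. The eigenbundle therefore splits into line bundles with uniform magnetic field. These are monopoles, possibly of charge zero, which proves (D).

## VII. CONCLUSIONS AND REMARKS

The levels $l(l+1)$, the commutation relations (2) and the generation of all states from the lowest ones do not require rotational symmetry. They hold for the Hamiltonians (15), whose gauge classes correspond exactly to the polynomial sphere maps (4) up to constant unitary mixing. The part of the construction of Liu, Xun and Shan that does require symmetry is the use of $\mathbf N$ itself as a one-step operator. Within the class (3), that is possible only for monopoles.

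The examples need several components, so they do not decide the corresponding rigidity questions for scalar potentials or for metrics. Also, the irreducible Hamiltonians $H_p$ differ from copies of the rotor in finitely many degeneracies, while the exactly isospectral ones in (C) are reducible. We do not know whether irreducibility and exact isospectrality can be combined. The least number of components for a ladder without symmetry, and an extension to higher spheres, also remain open.

## REFERENCES

Cardoso, V., Houri, T. and Kimura, M. (2017). arXiv:1706.07339.

Chalykh, O. A., Goncharenko, V. M. and Veselov, A. P. (1999). *J. Math. Phys.* **40**, 5341.

Cruz, F. L., Sempé, M. N. and Silva, G. A. (2026). arXiv:2609.12088.

D'Angelo, J. P. (1993). *Several Complex Variables and the Geometry of Real Hypersurfaces*. CRC Press.

Edmonds, A. R. (1957). *Angular Momentum in Quantum Mechanics*. Princeton University Press.

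Faran, J. J. (1982). *Invent. Math.* **68**, 441.

Ferapontov, E. V. and Veselov, A. P. (2001). *J. Math. Phys.* **42**, 590.

Guillemin, V. (1978). *Adv. Math.* **27**, 273.

Ka, X. L. (2001). As quoted in Liu, Xun and Shan (2009).

Letsios, V. A., Sempé, M. N. and Silva, G. A. (2024). arXiv:2410.10964.

Liu, Q. H., Xun, D. M. and Shan, L. (2009). arXiv:0912.5146.

Marquette, I. and Vinet, L. (2026). arXiv:2610.25408.

Odake, S. and Sasaki, R. (2006). *J. Math. Phys.* **47**, 102102.

Paternain, G. P. (2011). *J. Reine Angew. Math.* **658**, 27.

Shah, A. G. and Whiting, B. F. (2016). *Gen. Relativ. Gravit.* **48**, 78.

Widom, H. (1979). *Adv. Math.* **31**, 63.

Wu, T. T. and Yang, C. N. (1976). *Nucl. Phys. B* **107**, 365.

Zelditch, S. (1996). *Ann. Inst. Fourier* **46**, 547.

Zhou, X.-F., Wu, C., Guo, G.-C., Wang, R., Pu, H. and Zhou, Z.-W. (2017). arXiv:1712.01427.
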